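\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

\begin{document}

\title{Sharp Frame Theorems for the Spectral Exterior Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral exterior calculus expands differential forms in products of Laplacian eigenfunctions and their differentials. On a closed manifold, necessary and sufficient conditions are found for these products, with nonincreasing weights on the differentials, to be a frame for the Sobolev space of $k$-forms of any real order. A conjecture of Berry and Giannakis follows. On a manifold with boundary, their families are shown to fail at every nonnegative Sobolev order. A normalization by the largest frequency is then introduced, which works with or without boundary and applies also to the antisymmetric elements used in computations. The resulting family is a frame exactly when the Sobolev order is positive and the elements belong to the space. An explicit subfamily is a frame for $L^2$ as well, and for all real orders on a closed manifold. Convergence rates for Galerkin approximations of the Hodge Laplacian are deduced in every degree.
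\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kernel methods such as diffusion maps \cite{CL} estimate the eigenvalues $\lambda_j$ and eigenfunctions $\phi_j$ of the Laplacian on a manifold $\M$ from sampled points. The spectral exterior calculus (SEC) of Berry and Giannakis \cite{BG} uses this scalar information to compute with the $k$-forms
\begin{equation}\label{eqB}
 b^{i_0i_1\cdots i_k}=\phi_{i_0}\,d\phi_{i_1}\wedge\cdots\wedge d\phi_{i_k}.
\end{equation}
These forms are redundant, and their use is justified by frame theorems. On a closed orientable manifold, they give a frame for square-integrable $k$-forms if the indices $i_1,\dots,i_k$ are cut off at a sufficiently large $J$, or are damped by the weights $e^{-\lambda_j/2}$ \cite[Theorem 4.3]{BG}. After a rescaling in $i_0$, the same holds for the first-order Sobolev space of 1-forms \cite[Theorem 4.4]{BG}.

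Three questions were left open there. The first is whether these families are frames for Sobolev spaces of every order, in every degree \cite[Conjecture 4.5]{BG}. The second is whether frames can be built from the antisymmetrizations of \eqref{eqB} \cite[Remark 4.6]{BG}. Those elements were used in all the numerical experiments of \cite{BG}, but no frame bound was proved for them. The third is whether the Sobolev frame theorem survives on manifolds with boundary, where diffusion maps produces Neumann eigenfunctions \cite[Section 8.2]{BG}.

Later work has mostly taken other directions. Das, Giannakis, Gu, and Slawinska \cite{DGGS} apply the $L^2$ theorem to the learning of dynamical systems. Jones \cite{Jo} extends the calculus to general diffusions. Jones and Lanners \cite{JL} take the coordinates of an immersion as generators, and study the resulting weak formulations through frame theory. L\^e \cite{Le} proves convergence of harmonic spectral clusters for a different, extrinsic estimator on closed submanifolds. To our knowledge, the three questions have remained open.

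We answer all three; see Table~\ref{tab}. The conjecture is a special case of Theorem~\ref{thmA}, which characterizes all admissible nonincreasing weights. The third question has a negative answer (Theorem~\ref{thmC}). Our main result, Theorem~\ref{thmB}, supplies frames on every compact manifold, with or without boundary, from either the plain or the antisymmetric elements.

\begin{table}[ht]
\caption{\label{tab}Frame theorems for the spaces $H^s_k$ of $k$-forms. The number $s_*\ge5/2$ is the order at which the elements leave $H^s_k$. It is infinite on closed manifolds.}
\small
\begin{tabular}{lll}
\hline
Setting & Berry--Giannakis & This paper\\
\hline\hline
Closed manifold & $s=0$, or $s=k=1$ & all $k$, all $s\in\R$\\
Weights & two sufficient choices & necessary and sufficient\\
Antisymmetric elements & open & all $k$, all $s\in\R$ if closed\\
Boundary, original weights & open & no frame for any $s\ge0$\\
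Boundary, new weights & --- & all $k$, $-1/2<s<s_*$\\
\hline
\end{tabular}
\end{table}

Several ingredients have a history. The lower bound in Theorem~\ref{thmA} adapts the pseudoinverse argument of \cite{BG}, and its upper bound is a paraproduct estimate in the sense of Bony \cite{Bo}. The antisymmetric elements have the algebraic shape of Whitney forms \cite{Wh}. We obtain them through the classical map from Alexander--Spanier cochains to forms \cite{CM}, whose tensor product version is studied by Hinz and Kommer \cite{HK}. That products of eigenfunctions on a closed manifold obey a polygon inequality for frequencies is known from work of Wyman \cite{Wy} and Wyman, Xi, and Zhang \cite{WXZ}. We prove the version we need, which allows a boundary.

Section~\ref{secOver} explains the exponents informally, and Section~\ref{secPre} sets up the spaces and operators. The frame theorems are stated and proved in Section~\ref{secFrames}. Section~\ref{secGal} treats the Galerkin method, and Section~\ref{secDisc} lists what remains open. Two lemmas are proved in the appendices.

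\section{\label{secOver}Overview of the construction}

This section is motivation only. On a flat $n$-torus, the element \eqref{eqB} built from frequencies $\xi_0,\dots,\xi_k$ is a multiple of $e^{i\xi\cdot x}\,\xi_1\wedge\cdots\wedge\xi_k$, where $\xi=\xi_0+\cdots+\xi_k$. About $R^{kn}$ tuples of size $R\gtrsim|\xi|$ produce a given $\xi$, each with amplitude about $R^k$. Their combined $\ell^2$ size is $R^\kappa$, where
\[
 \kappa=k+kn/2 .
\]
This suggests the weight $R^{-s-\kappa}$ for a frame of $H^s_k$. The scales $R\gg|\xi|$ then contribute $\sum R^{-2s}$ over dyadic $R$, which converges only for $s>0$. These scales disappear if we keep only tuples in which one frequency dominates the sum of the others.

At a boundary, every $d\phi_j$ has zero normal component, so no finite set of them generates the cotangent bundle. We therefore let all $k+1$ frequencies grow together. We solve the representation problem exactly on a half-space, transfer the solution to $\M$ with a compact error, and remove the error by Fredholm theory.

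\section{\label{secPre}Hilbert spaces and operators on forms}

Throughout, $\M$ is a compact connected smooth Riemannian manifold of dimension $n\geq1$, not necessarily orientable. Its boundary is smooth, possibly empty, with unit normal $\nu$. Forms are complex valued, and $\|\cdot\|$ is the $L^2$ norm. Constants implicit in $\lesssim$ and $\asymp$ may depend on fixed parameters, but not on the scale $R\ge1$ or on the functions being estimated.

We use the standard fact that a sequence $u_l$ is a frame for a Hilbert space if and only if its synthesis operator $c\mapsto\sum c_lu_l$ is bounded from $\ell^2$ onto that space \cite[Theorem 5.5.1]{Ch}.

\subsection{Sobolev spaces}

Let $\Delta=d\delta+\delta d$ carry the absolute boundary conditions $\iota_\nu\omega=\iota_\nu d\omega=0$. On functions this is the Neumann Laplacian. Fix a real orthonormal eigenbasis $\phi_0,\phi_1,\dots$ of functions, with $0=\lambda_0<\lambda_1\le\cdots$, and put
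\[
 \mu_j=(1+\lambda_j)^{1/2},\qquad \Lambda=(1+\Delta)^{1/2},\qquad \Pi_I=1_I(\Lambda).
\]
For $s\in\R$, let $H^s_k$ be the Hilbert space of $k$-forms with norm $\|\Lambda^s\omega\|$. We drop $k$ when it is clear. Vector fields are identified with 1-forms through the metric. We write $\psi_i$ for an orthonormal basis of eigenforms of a given degree, with $\Lambda\psi_i=\tilde\mu_i\psi_i$. By Weyl's law, $\mu_i\asymp\tilde\mu_i\asymp(1+i)^{1/n}$.

Let $W^s$ be the usual Sobolev spaces, without boundary conditions. We recall the following from elliptic theory \cite[Chapter 5]{Ta}. One has $H^s\subset W^s$ for $s\ge0$, and $H^s=W^s$ for all $s$ if $\M$ is closed. The space $H^2$ consists of the $W^2$ forms satisfying both boundary conditions. The operator $\mathcal D=d+\delta$, on forms of all degrees, is self-adjoint on $H^1=\{\omega\in W^1:\iota_\nu\omega=0\}$, and $\mathcal D^2=\Delta$. Since $W^1_0\subset H^1\subset W^1$, interpolation gives $H^s=W^s$ for $0\le s<1/2$. In this range, extension by zero is bounded on $W^s$ \cite[Chapter 1, Section 11]{LM}.

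On $\M$, on half-spaces, and on their products, we use the scaled norms
\[
 \|u\|_{m,R}^2=\sum_{q=0}^mR^{-2q}\|\nabla^qu\|^2 .
\]
The interpolation inequality $\|u\|_{m,R}^2\lesssim\|u\|\,\|u\|_{2m,R}$ has this consequence:
\begin{equation}\label{eqInterp}
 \begin{gathered}
 \text{if }\|u\|\lesssim R^{-N}A\text{ and }\|u\|_{m,R}\lesssim A\text{ for all }m,\\
 \text{then }\|u\|_{m,R}\lesssim R^{-N/2}A\text{ for all }m.
 \end{gathered}
\end{equation}
Elliptic regularity gives the Bernstein inequality $\|u\|_{m,R}\lesssim\|u\|$ for $u=\Pi_{\le CR}u$. It also holds on products of $\M$, for functions band-limited in this way in each variable. Apply it and the Sobolev embedding $\|u\|_{L^\infty}\lesssim R^{n/2}\|u\|_{n,R}$ to $\sum c_i\psi_i$, and maximize over unit vectors $c$. This yields
\begin{equation}\label{eqBern}
 \sum_{\tilde\mu_i\le R}|\nabla^q\psi_i(x)|^2\lesssim R^{2q+n}.
\end{equation}

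The next lemma is a special case of the known description of fractional domains \cite{Se}.

\begin{lemma}\label{lemBC}
Let $s\ge0$. A smooth form $\omega$ lies in $H^s$ if and only if $\iota_\nu\mathcal D^p\omega=0$ on $\partial\M$ for all integers $0\le p\le s-1/2$. In that case, $\|\omega\|_{H^s}\lesssim R^s\|\omega\|_{m,R}$ for any integer $m\ge s+2$.
\end{lemma}

\begin{proof}
Let $q=\lfloor s+1/2\rfloor$ and $t=\max(s-q,0)<1/2$. If the conditions hold, then $\omega$ is in the domain of $\mathcal D^q$, and
\[
 \|\omega\|_{H^{q+t}}\lesssim\|\omega\|+\|\mathcal D^q\omega\|_{W^t}\lesssim R^{q+t}\|\omega\|_{m,R}.
\]
As $s\le q+t$, interpolation with $L^2$ gives the bound.

Conversely, extend $\nu$ to a collar, and let $r$ be the distance to the boundary. By Hardy's inequality, $\iota_\nu$ maps $H^1$ into $L^2(r^{-2})$ on the collar. By interpolation it maps $H^{1/2}$ into $L^2(r^{-1})$. A smooth form in the latter space vanishes on the boundary. Apply this to $\mathcal D^p\omega\in H^{1/2}$.
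\end{proof}

\begin{lemma}\label{lemSum}
Let $R$ run through an increasing geometric progression. If $\|u_R\|_{H^{s\pm t}}\le c_RR^{\pm t}$ for some $t>0$ and both signs, then $\|\sum u_R\|_{H^s}\lesssim\|c\|_{\ell^2}$.
\end{lemma}

\begin{proof}
For $R\le R'$ we have $|\langle u_R,u_{R'}\rangle_{H^s}|\le c_Rc_{R'}(R/R')^t$. Now use Schur's test.
\end{proof}

\subsection{Forms from functions of several variables}

For a smooth function $F(x_0,\dots,x_k)$ on $\M^{k+1}$, define
\[
 DF(x)=\sum_{a_1,\dots,a_k}\frac{\partial^kF}{\partial x_1^{a_1}\cdots\partial x_k^{a_k}}(x,\dots,x)\,dx^{a_1}\wedge\cdots\wedge dx^{a_k},
 \qquad \widehat DF=D\Alt F .
\]
Here $\Alt$ is the signed average over permutations of the variables. For $\bi=(i_0,\dots,i_k)$, put $\phi_\bi=\phi_{i_0}\otimes\cdots\otimes\phi_{i_k}$. Then $b^\bi=D\phi_\bi$, and $\widehat b^\bi=\widehat D\phi_\bi$ is the antisymmetric element of \cite{BG} divided by $(k+1)!$. For example, $\widehat b^{ij}=\frac12(\phi_i\,d\phi_j-\phi_j\,d\phi_i)$.

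Apply the scaled Sobolev embedding in $(x_1,\dots,x_k)$ for fixed $x_0$, and integrate in $x_0$. This gives the trace estimate
\begin{equation}\label{eqTrace}
 \|DF\|_{m,R}+\|\widehat DF\|_{m,R}\lesssim R^\kappa\|F\|_{m+k+kn,R}.
\end{equation}

Suppose that $V_l(x,x)=0$ and $v_l=d_yV_l(x,y)|_{y=x}$ for $1\le l\le k$. For any smooth $h$ on $\M^{k+1}$,
\begin{equation}\label{eqProd}
 F=h\prod_{l=1}^kV_l(x_0,x_l)\quad\Longrightarrow\quad DF=\widehat DF=h(x,\dots,x)\,v_1\wedge\cdots\wedge v_k .
\end{equation}
Indeed, each of the $k$ derivatives must fall on a different factor $V_l$, which proves the formula for $D$. Next, $\widehat DF$ is the average over $0\le p\le k$ of $(-1)^p$ times the expression obtained by differentiating in all variables except $x_p$. For $p\ge1$, the derivative in $x_0$ must fall on $V_p$, and gives $-v_p$. Moving this factor into place costs $(-1)^{p-1}$. Thus all $k+1$ terms are equal.

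\subsection{Comparison with Euclidean frequencies}

Let $\R^n_+=\{x^n\ge0\}$. An \emph{$\epsilon$-chart} identifies an open set $O\subset\M$ with a relatively open subset of $\R^n_+$, so that
\[
 (1+\epsilon)^{-1}|\xi|\le|\xi|_g\le(1+\epsilon)|\xi|
\]
for all covectors $\xi$. If $O$ meets $\partial\M$, we require boundary normal coordinates. Otherwise $O$ lies in $\{x^n>0\}$. Such charts cover $\M$.

A function or form on $\R^n$ is \emph{even} if it is invariant under pullback by the reflection in $\{x^n=0\}$. We identify forms on $\R^n_+$ with their even extensions. Let $P_I$ be the Fourier projection onto $\{|\xi|\in I\}$; it preserves evenness. \emph{From now on, $N=1$ if $\partial\M\neq\emptyset$, while $N>0$ is arbitrary if $\M$ is closed.}

\begin{lemma}\label{lemLoc}
Let $O$ be an $\epsilon$-chart, $\chi\in C_c^\infty(O)$, and $\beta>(1+\epsilon)\alpha>0$. On forms of any degree, the operators
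\[
 P_{\ge\beta R}\,\chi\,\Pi_{\le\alpha R},\qquad P_{\le\alpha R}\,\chi\,\Pi_{\ge\beta R}
\]
have $L^2$ operator norm $O(R^{-N})$. On functions, so do $\Pi_{\ge\beta R}\,\chi P_{\le\alpha R}$ and $\Pi_{\le\alpha R}\,\chi P_{\ge\beta R}$.
\end{lemma}

\begin{lemma}\label{lemModel}
Let $1\le k\le n$ and $0<\theta<1$. To each even $k$-form $\omega=P_{[R/2,4R]}\omega$ in $L^2(\R^n)$, one can linearly assign smooth functions $G_0,G_k$ on $(\R^n)^{k+1}$, even in each variable, with the following properties.
\begin{enumerate}
\item[(i)] $\|G_0\|+\|G_k\|\lesssim R^{-\kappa}\|\omega\|$.
\item[(ii)] On the Fourier support of $G_p$, one has $R/4\le|\xi_p|\le8R$, and $|\xi_l|\le\theta R/16$ for $l\ne p$.
\item[(iii)] $G=G_0+G_k$ satisfies $D(hG)=\widehat D(hG)=h(x,\dots,x)\,\omega$ for every smooth $h$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Appendices~\ref{appLoc} and~\ref{appModel}.

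\section{\label{secFrames}Frames for Sobolev spaces of forms}

\subsection{Frame representations of forms}

Fix $1\le k\le n$. For weights $w_1\ge w_2\ge\cdots\ge0$, let
\[
 B^s_k(w)=\{\mu_i^{-s}w_{j_1}\cdots w_{j_k}\,b^{ij_1\cdots j_k}:\ i\ge0,\ j_1,\dots,j_k\ge1\}.
\]
Up to equivalent norms and bounded rescalings, the families of \cite{BG} correspond to $w_j=1_{j\le J}$ and $w_j=e^{-\lambda_j/2}$.

\begin{theorem}[frames with product weights]\label{thmA}
Let $\M$ be closed and $s\in\R$. Then $B^s_k(w)$ is a frame for $H^s_k$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] the covectors $d\phi_j(x)$ with $w_j>0$ span $T^*_x\M$ at every $x$;
\item[(b)] $\sum_jw_j^2\,\mu_j^{2+2\max(-s,0)}<\infty$;
\item[(c)] $\sup_j\,w_j^2\,\mu_j^{2+2s}\sum_{i\le j}\mu_i^{-2s}<\infty$.
\end{enumerate}
\end{theorem}

None of the conditions involves $k$. For $s<n/2$, condition (c) reads $w_j^2\mu_j^{2+n}\lesssim1$, and follows from (b) by monotonicity. Condition (a) holds whenever all weights are positive, because eigenfunction expansions of smooth functions converge in $C^1$. By compactness it then holds for $w_j=1_{j\le J}$ with $J$ large; geometric bounds on $J$ are given in \cite{Ba,Po}. With Weyl's law we obtain:

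\begin{corollary}\label{corConj}
Let $\M$ be closed, $1\le k\le n$, and $s\in\R$.
\begin{enumerate}
\item[(i)] The weights $1_{j\le J}$ give a frame for $H^s_k$ if and only if $(\phi_1,\dots,\phi_J)$ is an immersion. The weights $e^{-\lambda_j/2}$ always give a frame. In particular, \cite[Conjecture 4.5]{BG} holds.\footnote{In two places the statement of the conjecture prints the Sobolev order $1$ for $p$. We read it as in the paragraph that introduces it.}
\item[(ii)] The weights $\mu_j^{-a}$, $a\ge0$, give a frame for $H^s_k$ if and only if $a>1+n/2+\max(-s,0)$ and $a\ge1+s$.
\end{enumerate}
\end{corollary}

\begin{theorem}[failure at a boundary]\label{thmC}
Let $\partial\M\ne\emptyset$, and suppose that $w_j=O(\mu_j^{-a})$ for every $a$. Then $B^s_k(w)$ is not a frame for $H^s_k$ for any $s\ge0$.
\end{theorem}

For the main theorem, let $\{e^\bi\}$ denote either the family $\{b^\bi\}$ or the family $\{\widehat b^\bi\}$, indexed by $\bi\in\mathbb N_0^{k+1}$. Put
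\[
 \rho_\bi=\max_l\mu_{i_l},\qquad s_*=\sup\{s:\ e^\bi\in H^s_k\text{ for all }\bi\}.
\]
By Lemma~\ref{lemBC}, $s_*$ is a half-integer or $\infty$, and all the elements lie in $H^s_k$ exactly when $s<s_*$. Let $\mathcal I_\theta$ be the set of $\bi$ for which the second largest of $\mu_{i_0},\dots,\mu_{i_k}$, counted with repetition, is at most $\theta\rho_\bi$. Let $s_0=-\infty$ if $\M$ is closed, and $s_0=-1/2$ otherwise.

\begin{theorem}[frames on all compact manifolds]\label{thmB}
The following hold for both the plain and the antisymmetric elements, with or without boundary.
\begin{enumerate}
\item[(i)] For $a,s\in\R$, the family $\{\rho_\bi^{-a}e^\bi:\bi\in\mathbb N_0^{k+1}\}$ is a frame for $H^s_k$ if and only if
\[
 0<s<s_*\qquad\text{and}\qquad a=s+k+kn/2 .
\]
\item[(ii)] For each $0<\theta<1/k$ there is an $R_0$, independent of $s$, such that
\[
 \{\rho_\bi^{-s-\kappa}e^\bi:\ \bi\in\mathcal I_\theta\text{ or }\rho_\bi\le R_0\}
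\]
is a frame for $H^s_k$ for every $s_0<s<s_*$.
\end{enumerate}
\end{theorem}

The next proposition shows that the range in (i) always includes the form domain $H^1_k$ and the operator domain $H^2_k$ of the Hodge Laplacian.

\begin{proposition}\label{propS}
One has $s_*=\infty$ if $\M$ is closed, and $s_*\ge5/2$ in general. For $k=1$, the antisymmetric elements have $s_*\ge7/2$, while the plain elements have $s_*=5/2$ unless the boundary is totally geodesic.
\end{proposition}

\begin{proof}
The closed case is clear. Since $\iota_\nu d\phi_j=0$, we have $\iota_\nu b^\bi=\iota_\nu db^\bi=0$. So $b^\bi,\widehat b^\bi\in H^2$, and $s_*\geq5/2$.

For $k=1$, the form $db^{ij}=d\widehat b^{ij}=d\phi_i\wedge d\phi_j$ lies in $H^2$ for the same reason. Hence an element lies in $H^3$ if and only if its codifferential satisfies the Neumann condition. Now
\[
 \delta\widehat b^{ij}=\tfrac12(\lambda_j-\lambda_i)\phi_i\phi_j,\qquad \delta b^{ij}=\lambda_j\phi_i\phi_j-\langle d\phi_i,d\phi_j\rangle_g .
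\]
The first function always satisfies it. The normal derivative of the second is $\pm2\,\mathrm{II}(\grad\phi_i,\grad\phi_j)$, with $\mathrm{II}$ the second fundamental form. The boundary traces of eigenfunctions span a dense subspace of $W^{3/2}(\partial\M)$, the trace space of $H^2_0$. So these derivatives all vanish only if $\mathrm{II}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Let $\iota_j$ denote contraction with $\grad\phi_j$. Write $\eta=\Lambda^{2s}\omega$ and apply Parseval's identity in the index $i$. The frame condition becomes
\begin{equation}\label{eqQ}
 Q(\eta):=\sum_{j_1,\dots,j_k}w_{j_1}^2\cdots w_{j_k}^2\,\|\iota_{j_k}\cdots\iota_{j_1}\eta\|_{H^{-s}}^2\asymp\|\eta\|_{H^{-s}}^2 .
\end{equation}

\emph{Lower bound.} By (a) and compactness, there is a $J$ with $w_J>0$ such that $d\phi_1,\dots,d\phi_J$ span every cotangent space. The bundle map $\eta\mapsto(\iota_{j_k}\cdots\iota_{j_1}\eta)_{j_1,\dots,j_k\le J}$ is injective on fibers, so it has a smooth left inverse. Smooth bundle maps are bounded on $H^{-s}$, and the lower bound follows.

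\emph{Upper bound.} By iteration, it suffices to prove, for forms of any positive degree, that
\begin{equation}\label{eqOne}
 \sum_jw_j^2\|\iota_j\eta\|_{H^{-s}}^2\lesssim\|\eta\|_{H^{-s}}^2 .
\end{equation}
Put $\Lambda_R=(1+R^{-2}\Delta)^{1/2}$, so that $\Lambda_R\le\Lambda\le R\Lambda_R$. Suppose that a finite family of bundle maps $Y_j$ satisfies $\sum_j|\nabla^qY_j|^2\lesssim A^2R^{2q}$ pointwise for every $q$. Then, for each real $\sigma$,
\begin{equation}\label{eqMult}
 \sum_j\|\Lambda_R^\sigma Y_j\eta\|^2\lesssim A^2\|\Lambda_R^\sigma\eta\|^2 .
\end{equation}
For even integers $\sigma\ge0$, this is the Leibniz rule, since $\|\Lambda_R^\sigma u\|\asymp\|u\|_{\sigma,R}$. The Leibniz rule and the Cauchy--Schwarz inequality give the same bound for the adjoint map $(u_j)\mapsto\sum Y_j^*u_j$. This proves \eqref{eqMult} for negative even $\sigma$, and interpolation gives the rest.

For $R=1,2,4,\dots$, let $I_R=\{j\ge1:R\le\mu_j<2R\}$, omitting empty blocks. Put $\bar w_R=\max_{I_R}w_j$ and $A_R=\bar w_RR^{1+n/2}$. By \eqref{eqBern}, estimate \eqref{eqMult} applies to $(w_j\iota_j)_{j\in I_R}$ with $A=A_R$. The first index $j$ of $I_R$ satisfies $j\asymp R^n$, and $w_i\ge\bar w_R$ for $j/2\le i\le j$. These index ranges have bounded overlap, so (b) gives
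\begin{equation}\label{eqAR}
 \sum_RA_R^2R^{2\max(-s,0)}<\infty .
\end{equation}
If $s\le0$, then by \eqref{eqMult} the block $I_R$ contributes $O(A_R^2R^{-2s})\|\eta\|^2_{H^{-s}}$ to \eqref{eqOne}, and we are done.

If $s>0$, we use the inequality
\[
 \|u\|_{H^{-s}}^2\le2^sR^{-2s}\|\Lambda_R^{-s}u\|^2+\sum_{\tilde\mu_i\le R}\tilde\mu_i^{-2s}|\langle\psi_i,u\rangle|^2
\]
with $u=w_j\iota_j\eta$, $j\in I_R$. By \eqref{eqMult}, the first term contributes $O(A_R^2)\|\eta\|_{H^{-s}}^2$, which is summable by \eqref{eqAR}.

For the second term, write $\langle\psi_i,\iota_j\eta\rangle=\langle d\phi_j,Y_i\eta\rangle$, where $Y_i$ is the adjoint of $\xi\mapsto\xi\wedge\psi_i$. The forms $d\phi_j/\sqrt{\lambda_j}$ are orthonormal eigenforms. Therefore
\[
 \sum_{j\in I_R}w_j^2|\langle d\phi_j,Y_i\eta\rangle|^2\lesssim\bar w_R^2R^2\|\Lambda_R^{-s-1}Y_i\eta\|^2 .
\]
Let $S(R)=\sum r^{n-2s}$, summed over dyadic $1\le r\le R$. Applying \eqref{eqBern} on dyadic blocks shows that \eqref{eqMult} holds for $(\tilde\mu_i^{-s}Y_i)_{\tilde\mu_i\le R}$ with $A^2=S(R)$. By Weyl's law, $S(R)\asymp\sum_{i\le j}\mu_i^{-2s}$ when $\mu_j\asymp R$. So (c) gives $\bar w_R^2R^2S(R)\lesssim R^{-2s}$. The second term thus contributes at most a constant times
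\[
 \sum_RR^{-2s}\|\Lambda_R^{-s-1}\eta\|^2\lesssim\|\eta\|_{H^{-s}}^2 .
\]
The last step uses $\sum_RR^{-2s}(1+\lambda/R^2)^{-s-1}\lesssim(1+\lambda)^{-s}$. This proves \eqref{eqOne}.

\emph{Necessity.} Assume \eqref{eqQ}. Let $u_t$ be smooth functions with $\|u_t\|=1$ whose supports shrink to a point $x$, so that $u_t\to0$ weakly. For a smooth bundle map $Y$, the operator $\Lambda^{-s}Y\Lambda^s-Y$ is pseudodifferential of order $-1$, since $\Lambda$ has scalar principal symbol. It is therefore compact. Hence, for every smooth form $\beta$,
\begin{equation}\label{eqConc}
 \|Y\Lambda^s(u_t\beta)\|_{H^{-s}}\longrightarrow|Y(x)\beta(x)| .
\end{equation}

Suppose first that $w$ has finite support, so that (b) and (c) are trivial. If (a) fails at $x$, choose $\beta(x)\ne0$ annihilated by all the contractions in \eqref{eqQ} that have nonzero weight. Then \eqref{eqConc} contradicts the lower bound.

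Otherwise all weights are positive, and (a) holds. Apply the lower bound already proved, in degree $k-1$, to each $\iota_j\eta$. We find that \eqref{eqQ} implies \eqref{eqOne} for $k$-forms. Choose finitely many smooth $k$-forms $\beta_l$ spanning every fiber. The bundle map $v\mapsto(\iota_v\beta_l)_l$ on $T\M$ is injective, and has a smooth left inverse. Taking $\eta=f\beta_l$ in \eqref{eqOne} therefore gives
\begin{equation}\label{eqScal}
 \sum_jw_j^2\|f\,d\phi_j\|_{H^{-s}}^2\lesssim\|f\|_{H^{-s}}^2
\end{equation}
for all smooth functions $f$.

For $s\le0$, the choice $f=1$ gives (b), and (c) follows. Let $s>0$. Taking $f=\Lambda^su_t$ and using \eqref{eqConc} on finite partial sums, we get $\sum_jw_j^2|d\phi_j(x)|^2\le C$ for all $x$. Integration gives (b).

It remains to prove (c). Choose finitely many smooth real functions $\chi_\alpha,h_\alpha$ such that $dh_\alpha\neq0$ on $\supp\chi_\alpha$ and $\sum_\alpha\chi_\alpha^2|\langle dh_\alpha,\xi\rangle_g|^2\ge|\xi|_g^2$. Put $f_\alpha=\chi_\alpha e^{iRh_\alpha}$. Integration by parts and interpolation give $\|f_\alpha\|_{H^{-s}}\lesssim R^{-s}$.

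Let $\psi_i$ be an eigenform of degree 1 with $\tilde\mu_i\le cR$, and put $v_\alpha=\delta(\bar f_\alpha\psi_i)$. Then
\[
 v_\alpha=iR\bar f_\alpha\,\iota_{\grad h_\alpha}\psi_i+O_{L^2}(\tilde\mu_i),\qquad\|v_\alpha\|_{H^1}\lesssim R^2 .
\]
For a small fixed $c$, we have $\sum_\alpha\|v_\alpha\|^2\ge R^2/4$. For a large fixed $L$, the $H^1$ bound then gives
\[
 \sum_\alpha\sum_{\mu_j<LR}|\langle\psi_i,f_\alpha d\phi_j\rangle|^2=\sum_\alpha\|\Pi_{<LR}v_\alpha\|^2\ge R^2/8 .
\]
Take $R=\mu_J/L$ with $J$ large. Multiply by $\tilde\mu_i^{-2s}$, sum over $i$, and use \eqref{eqScal} with the monotonicity of $w$. We obtain
\[
 w_J^2R^2\sum_{\tilde\mu_i\le cR}\tilde\mu_i^{-2s}\lesssim R^{-2s}.
\]
By Weyl's law this is (c). \qed

\subsection{Proof of Theorem~\ref{thmC}}

Work in a boundary chart centered at $0\in\partial\M$, with a cutoff $\chi$ equal to $1$ near $0$. Let $\ell(\omega)$ be the coefficient of $dx^1\wedge\cdots\wedge dx^{k-1}\wedge dx^n$ in $\omega$. Write $d\phi_\bj=d\phi_{j_1}\wedge\cdots\wedge d\phi_{j_k}$ and $w_\bj=w_{j_1}\cdots w_{j_k}$. By the Neumann condition, $\ell(d\phi_\bj)$ vanishes on $\{x^n=0\}$. Hence $\chi\ell(d\phi_\bj)/x^n$ is smooth. By \eqref{eqBern}, each of its $C^m$ norms grows at most polynomially in $\bj$.

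If $B^s_k(w)$ were a frame, every $\omega\in H^s_k$ could be written as $\sum w_\bj f_\bj\,d\phi_\bj$ with $\sum\|f_\bj\|_{H^s}^2\lesssim\|\omega\|_{H^s}^2$. The rapid decay of $w_\bj$ would then imply
\[
 \|\chi\ell(\omega)/x^n\|_{W^s}\lesssim\|\omega\|_{H^s}.
\]
Take $\omega=\zeta(Rx)\,dx^1\wedge\cdots\wedge dx^{k-1}\wedge dx^n$, with $0\ne\zeta\in C_c^\infty(\{x^n>0\})$. The left side has order $R^{1+s-n/2}$. The right side is $O(R^{s-n/2})$ by Lemma~\ref{lemBC}. This is a contradiction for large $R$. \qed

\subsection{Proof of Theorem~\ref{thmB}}

Let $E$ denote $D$ or $\widehat D$, so that $e^\bi=E\phi_\bi$. Given a finite cover by $\epsilon$-charts, let $\chi_\alpha$ be a subordinate partition of unity. Let $\tilde\chi_\alpha$ be a cutoff in the same chart that equals $1$ near $\supp\chi_\alpha$. We write $\tilde\chi_\alpha^\otimes$ for its $(k+1)$-fold tensor power.

\medskip\emph{Step 1: the synthesis operators are bounded.} Choose $\epsilon>0$ so that
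\[
 c:=(1+\epsilon)^{-2}-k\theta(1+\epsilon)^3>0 .
\]
Let $F$ be a linear combination of the $\phi_\bi$ with $R\le\rho_\bi<(1+\epsilon)R$. The Bernstein inequality, \eqref{eqTrace}, and Lemma~\ref{lemBC} give
\begin{equation}\label{eqBlock}
 \|EF\|_{H^\sigma}\lesssim R^{\kappa+\sigma}\|F\|,\qquad0\le\sigma<s_* .
\end{equation}
We claim that \eqref{eqBlock} also holds for $s_0<\sigma<0$ if all the indices of $F$ lie in $\mathcal I_\theta$.

Since $\mathcal I_\theta$ is invariant under permutations, it suffices to treat $E=D$. By splitting $F$ into $k+1$ parts, we may assume that the largest frequency always occurs in the variable $x_p$. Put
\[
 P_p=P_{[(1+\epsilon)^{-2}R,\,(1+\epsilon)^3R]},\qquad P_l=P_{\le\theta(1+\epsilon)^3R}\quad(l\ne p),
\]
and $F'=(P_0\otimes\cdots\otimes P_k)\tilde\chi_\alpha^\otimes F$. Lemma~\ref{lemLoc}, applied one variable at a time, gives $\|F'-\tilde\chi_\alpha^\otimes F\|\lesssim R^{-N}\|F\|$. On $(\R^n_+)^{k+1}$, both functions are $O(\|F\|)$ in every scaled norm. Thus \eqref{eqInterp} and \eqref{eqTrace} give
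\[
 \|\chi_\alpha DF-\chi_\alpha DF'\|\lesssim R^{\kappa-N/2}\|F\| .
\]

The Fourier support of $DF'$ lies in the closure of the set of sums $\xi_0+\cdots+\xi_k$, hence in $\{|\xi|\ge cR\}$. So $\|DF'\|_{W^\sigma(\R^n)}\lesssim R^{\kappa+\sigma}\|F\|$. The pairing on $\M$ of $\chi_\alpha DF'$ with $\eta\in H^{|\sigma|}$ is the Euclidean pairing of $DF'$ with a form $\eta'$. Here $\eta'$ is $\chi_\alpha\eta$ times a smooth matrix, extended by zero. We have $\|\eta'\|_{W^{|\sigma|}(\R^n)}\lesssim\|\eta\|_{H^{|\sigma|}}$, because $|\sigma|<1/2$ when there is a boundary. Hence
\[
 \|\chi_\alpha DF\|_{H^\sigma}\lesssim(R^{\kappa+\sigma}+R^{\kappa-N/2})\|F\| .
\]
We can take $N/2\ge|\sigma|$, and summing over $\alpha$ proves the claim.

Now apply Lemma~\ref{lemSum}, with $R$ running through the powers of $1+\epsilon$. The synthesis operator of $\{\rho_\bi^{-s-\kappa}e^\bi\}$ is bounded into $H^s_k$ for $0<s<s_*$. Its restriction to $\mathcal I_\theta$ is bounded for $s_0<s<s_*$.

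\medskip\emph{Step 2: approximate synthesis at one scale.} Let $R$ be dyadic and $\omega_R=\Pi_{[R,2R)}\omega$. We construct $F_R$, depending linearly on $\omega_R$, which is a combination of the $\phi_\bi$ with $\bi\in\mathcal I_\theta$ and $R/8\le\rho_\bi\le16R$, and which satisfies
\begin{equation}\label{eqApprox}
 \|F_R\|\lesssim R^{-\kappa}\|\omega_R\|,\qquad\|EF_R-\omega_R\|_{m,R}\lesssim R^{-N/2}\|\omega_R\|\quad\text{for all }m.
\end{equation}

Use charts with $\epsilon=1/2$, and put $\omega^\alpha=P_{[R/2,4R]}\chi_\alpha\omega_R$. By Lemma~\ref{lemLoc} and \eqref{eqInterp}, on $\R^n_+$ we have
\begin{equation}\label{eqErr1}
 \|\omega^\alpha-\chi_\alpha\omega_R\|_{m,R}\lesssim R^{-N/2}\|\omega_R\| .
\end{equation}
Let $G^\alpha=G^\alpha_0+G^\alpha_k$ be given by Lemma~\ref{lemModel} for $\omega^\alpha$. Apply to $\tilde\chi_\alpha^\otimes G_p^\alpha$ the projection $\Pi_{[R/8,16R]}$ in the variable $x_p$, and $\Pi_{\le\theta R/8}$ in every other variable. Define $F_R$ as the sum of the results over $\alpha$ and $p\in\{0,k\}$.

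This function has the required spectrum and $L^2$ norm. Lemma~\ref{lemLoc} in each variable, followed by \eqref{eqInterp}, gives
\begin{equation}\label{eqErr2}
 \Big\|F_R-\sum_\alpha\tilde\chi_\alpha^\otimes G^\alpha\Big\|_{m,R}\lesssim R^{-\kappa-N/2}\|\omega_R\| .
\end{equation}
By Lemma~\ref{lemModel}(iii), $E(\tilde\chi_\alpha^\otimes G^\alpha)=\tilde\chi_\alpha^{k+1}\omega^\alpha$. Also $\sum_\alpha\tilde\chi_\alpha^{k+1}\chi_\alpha=1$. Thus \eqref{eqErr1}, \eqref{eqErr2}, and \eqref{eqTrace} prove \eqref{eqApprox}.

\medskip\emph{Step 3: the error is compact.} The remainder $r_R=EF_R-\omega_R$ is a finite combination of elements $e^\bi$ and eigenforms. It therefore lies in $H^\sigma$ for all $\sigma<s_*$. Lemma~\ref{lemBC} and \eqref{eqApprox} give
\[
 \|r_R\|_{H^\sigma}\lesssim R^{\sigma-N/2}\|\omega_R\|,\qquad0\le\sigma<s_* .
\]
Given $s\in(s_0,s_*)$, we can choose $N$ and $\sigma\ge0$ with $s<\sigma<\min(s_*,s+N/2)$. Then $K\omega=\sum_Rr_R$ converges absolutely in $H^\sigma$, with norm $O(\|\omega\|_{H^s})$. So $K$ is compact on $H^s_k$. Its definition does not involve $s$.

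Write $\sum_RF_R=\sum_\bi c_\bi\phi_\bi$. Each $\bi$ occurs for boundedly many $R$, so
\[
 \sum_\bi\rho_\bi^{2(s+\kappa)}|c_\bi|^2\lesssim\sum_RR^{2s}\|\omega_R\|^2\lesssim\|\omega\|_{H^s}^2 .
\]
By Step 1, $(I+K)\omega=\sum_REF_R$ lies in the range of the synthesis operator indexed by $\mathcal I_\theta$.

\medskip\emph{Step 4: finitely many elements complete the range.} The operator $I+K$ is Fredholm of index zero on $H^s_k$ for each $s\in(s_0,s_*)$. Let $Z_s\subset H^{-s}_k$ be the annihilator of its range. As $s$ increases, the kernel can only shrink and $Z_s$ can only grow. Their dimensions are equal, so both spaces are constant. Thus $Z_s=Z_0$ is a fixed finite-dimensional space of $L^2$ forms.

The $e^\bi$ span a dense subspace of $L^2$. Indeed, suppose that $z$ is orthogonal to all of them. If $F$ is smooth and compactly supported in the interior of $\M^{k+1}$, its eigenfunction expansion converges in $C^\infty$, so $z\perp EF$. By \eqref{eqProd}, such forms $EF$ include all $f\,dx^{a_1}\wedge\cdots\wedge dx^{a_k}$ with $f$ compactly supported in an interior chart. Hence $z=0$.

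We can therefore choose $R_0$ so that no nonzero $z\in Z_0$ is orthogonal to all the $e^\bi$ with $\rho_\bi\le R_0$. The range of the synthesis operator in (ii) contains the range of $I+K$, so it is closed. Its annihilator is zero by the choice of $R_0$. This proves (ii). Together with Step 1, it also proves the sufficiency in (i).

\medskip\emph{Step 5: necessity in (i).} Suppose that $\{\rho_\bi^{-a}e^\bi\}$ is a frame for $H^s_k$. Its elements lie in that space, so $s<s_*$.

Assume that $a\le\kappa$. In an interior chart, take smooth compactly supported $f\ne0$ and $\zeta$ with $\zeta(0)=1$. For large $R$, put
\[
 \Phi_R=f(x_0)\prod_{l=1}^k(x_l^l-x_0^l)\,\zeta(R(x_l-x_0))=\sum_\bi c_\bi^R\phi_\bi .
\]
Then $\|\Phi_R\|_{m,R}\lesssim R^{-\kappa}$ for all $m$. Applying powers of the product Laplacian and interpolating gives $\sum\rho_\bi^{2\kappa}|c^R_\bi|^2\lesssim1$. Moreover $c^R_\bi\to0$ for each $\bi$. So $(\rho_\bi^ac_\bi^R)_\bi$ tends weakly to zero in $\ell^2$. By \eqref{eqProd}, its synthesis is the fixed nonzero form $f\,dx^1\wedge\cdots\wedge dx^k$. This contradicts boundedness.

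Hence $t=a-\kappa>0$. If $t\ge s_*$, Step 1 puts the range of the synthesis operator inside $H^\sigma_k$ for every $\sigma<s_*$, so the range cannot be $H^s_k$. If $t<s_*$, the range is $H^t_k$ by the sufficiency already proved. Therefore $s=t$. \qed

\section{\label{secGal}Galerkin method for the $k$-Laplacian}

Let $T_R$ be the synthesis operator into $H^1_k$ of the finite family $\{\rho_\bi^{-1-\kappa}e^\bi:\rho_\bi\le R\}$. It uses about $R^n$ eigenfunctions. For $\tau\ge0$, let $V_{R,\tau}$ be the image under $T_R$ of the span of the eigenvectors of the Gram matrix $T_R^*T_R$ with eigenvalues greater than $\tau$. For $\tau=0$ this is simply the span of the family.

Let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\Delta$ on $k$-forms. Let $\nu_l^{R,\tau}$ be the Ritz values on $V_{R,\tau}$ of the form $\|d\omega\|^2+\|\delta\omega\|^2$, relative to $\|\omega\|^2$.

\begin{theorem}\label{thmGal}
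Fix $l$ and $1<s<s_*$. For large $R$ and small $\tau$,
\[
 0\le\nu_l^{R,\tau}-\nu_l\lesssim R^{2-2s}+\tau .
\]
The corresponding normalized Ritz vectors are within $O(R^{1-s}+\sqrt\tau)$ of the eigenspace of $\nu_l$ in $H^1_k$. For $\tau>0$, the retained part of the Gram matrix has condition number $O(1/\tau)$, uniformly in $R$.
\end{theorem}

\begin{proof}
We use the truncation argument of Adcock and Huybrechs \cite{AH}. By Theorem~\ref{thmB}, each $\omega\in H^s_k$ equals $\sum c_\bi\rho_\bi^{-s-\kappa}e^\bi$ with $\|c\|_{\ell^2}\lesssim\|\omega\|_{H^s}$. Its coefficients in the $H^1_k$ frame are $c'_\bi=\rho_\bi^{1-s}c_\bi$.

By the upper frame bound in $H^1_k$, the terms with $\rho_\bi>R$ have total $H^1$ norm $O(R^{1-s})\|c\|_{\ell^2}$. Among the other terms, discarding the Gram eigenvectors with eigenvalue at most $\tau$ costs at most $\sqrt\tau\,\|c'\|_{\ell^2}$. Thus
\[
 \dist_{H^1}(\omega,V_{R,\tau})\lesssim(R^{1-s}+\sqrt\tau)\|\omega\|_{H^s}.
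\]
By density, the distance tends to zero for every $\omega\in H^1_k$ as $R\to\infty$ and $\tau\to0$.

For a coercive self-adjoint problem with compact resolvent and such approximation spaces, the eigenvector error is bounded by a constant times the best approximation error of the eigenspace. The eigenvalue error is bounded by a constant times its square \cite{BO}. Apply this to $1+\Delta$, whose eigenforms lie in every $H^s_k$. Finally, $\|T_R\|^2$ is at most the upper frame bound, which gives the last assertion.
\end{proof}

Take $\tau=0$. On a closed manifold, the convergence is then faster than any power of $R$. With boundary, the eigenvalue error is $O(R^{-3+\epsilon})$ for every $\epsilon>0$ in every degree, and $O(R^{-5+\epsilon})$ for antisymmetric 1-forms. In all cases, the number of Ritz values tending to zero is the $k$th Betti number. These statements cover the antisymmetric spaces used in \cite{BG}, including the M\"obius band example, provided that the eigenpairs and Gram matrices are exact.

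\section{\label{secDisc}Discussion}

We have characterized when two natural normalizations of the SEC elements give frames. Product weights work on closed manifolds under the conditions of Theorem~\ref{thmA}. Normalization by the largest frequency works on every compact manifold, for either kind of element, in exactly the range of Theorem~\ref{thmB}(i). Thinning the index set extends it to $L^2$.

Some questions remain. With boundary, we do not know the optimal lower endpoint in Theorem~\ref{thmB}(ii), and we do not claim that the rates in Theorem~\ref{thmGal} are optimal. The integer part of the construction that is not explicit is the threshold $R_0$, which comes from a Fredholm argument. Theorem~\ref{thmGal} controls spectral truncation, but not the error from estimating eigenpairs from data. Finally, our proofs use smooth charts, and do not address the nonsmooth spaces or the reproducing kernel spaces proposed in \cite{BG}.

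\appendix

\section{\label{appLoc}Proof of Lemma~\ref{lemLoc}}

Let $\psi\in C_c^\infty(\R^n)$ be radial, and let $\Psi$ be the Fourier multiplier with symbol $\psi(\xi/R)$. If $a$ is bounded and Lipschitz, the commutator $[a,\Psi]$ has kernel $(a(x)-a(y))R^n\check\psi(R(x-y))$. Schur's test, applied to this kernel and its $x$-derivatives, gives the $L^2$ operator bounds
\begin{equation}\label{eqComm}
 \|[a,\Psi]\|\lesssim R^{-1},\qquad\|\nabla[a,\Psi]\|\lesssim1 .
\end{equation}

First assume that the even extension of $\chi$ is smooth, and let $u\in H^2_k$. Then $\chi u$ satisfies the absolute boundary conditions. Its coefficients involving $dx^n$ vanish on $\{x^n=0\}$, and its other coefficients have zero normal derivative there. Hence its even extension lies in $W^2(\R^n)$.

Reflect the inverse metric, and interpolate it with the Euclidean one away from $\supp\chi$. This gives a Lipschitz matrix $g^{ab}$ on $\R^n$ with the same $\epsilon$-bounds. Let $L=-\partial_ag^{ab}\partial_b$ act on coefficients. On the chart, $L$ and $\Lambda^2$ differ by a first-order operator. With \eqref{eqComm}, we obtain
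\begin{equation}\label{eqSyl}
 \|LYu-Y\Lambda^2u\|\lesssim\|u\|_{H^1}\qquad\text{for }Y=\Psi\chi\text{ or }Y=(1-\Psi)\chi .
\end{equation}
We now use the absorption argument behind the Davis--Kahan theorem \cite{DK}.

For the first operator, choose $(1+\epsilon)\alpha<\gamma<\beta$. Let $\psi=1$ for $|\xi|\le\gamma$ and $\psi=0$ for $|\xi|\ge\beta$. Put $X=(1-\Psi)\chi\Pi_{\le\alpha R}$. For $u$ in the range of $\Pi_{\le\alpha R}$, ellipticity and \eqref{eqSyl} give
\[
 (1+\epsilon)^{-2}\gamma^2R^2\|Xu\|\le\|LXu\|\le\big(\alpha^2R^2\|X\|+CR\big)\|u\| .
\]
Take the supremum over $\|u\|=1$ and absorb the first term on the right. We get $\|X\|\lesssim R^{-1}$.

For the second operator, choose $\alpha<\gamma<\beta/(1+\epsilon)$. Let $\psi=1$ for $|\xi|\le\alpha$ and $\psi=0$ for $|\xi|\ge\gamma$. Put $X=\Psi\chi\Pi_{\ge\beta R}$. For $u$ in the range of $\Pi_{\ge\beta R}$, let $v=\Lambda^{-2}u$. By \eqref{eqSyl}, $\|Xu-LXv\|\lesssim R^{-1}\|u\|$. Pair with $Xu$ and integrate by parts. Both $Xu$ and $Xv$ have frequencies at most $\gamma R$, so
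\[
 \|Xu\|\le(1+\epsilon)^2\gamma^2R^2\|Xv\|+CR^{-1}\|u\|\le\Big(\frac{(1+\epsilon)^2\gamma^2}{\beta^2}\|X\|+\frac CR\Big)\|u\| .
\]
Again $\|X\|\lesssim R^{-1}$. In each case the operator in the lemma is $X$ followed by a projection.

For general $\chi$, write $\chi=\chi\tilde\chi$, where $\tilde\chi$ has a smooth even extension. The even extension of $\chi$ is Lipschitz, so by \eqref{eqComm} it commutes with $\Psi$ up to $O(R^{-1})$. The same bounds follow.

If $\M$ is closed, we use the semiclassical functional calculus with parameter $1/R$. For $f\in C_c^\infty(\R)$, the operator $f(R^{-2}\Lambda^2)$ is a semiclassical pseudodifferential operator. Its wave front set lies in $\{|\xi|_g^2\in\supp f\}$, and it equals the identity microlocally over any open set where $f=1$. See \cite[Section 14.3]{Zw} and \cite[Proposition 2.1]{BGT}; the construction applies to forms because the principal symbol is scalar. For the first operator, insert such an $f$, equal to $1$ on $[0,\alpha^2]$, before the spectral projection. For the second, insert $1-f$, with $f$ vanishing on $[\beta^2,\infty)$. In both cases $f$ can be chosen so that the composed operators have disjoint wave front sets. Hence $\|X\|=O(R^{-N})$ for every $N$.

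The last two operators in the lemma are, up to a constant, the adjoints of the first two with $\chi$ replaced by $\chi\sqrt{\det g}$. \qed

\section{\label{appModel}Proof of Lemma~\ref{lemModel}}

Under pullback by $x\mapsto Rx$, the norm of a $k$-form is multiplied by $R^{k-n/2}$. The norm of a function on $(\R^n)^{k+1}$ is multiplied by $R^{-(k+1)n/2}$. The ratio of the second factor to the first is $R^{-\kappa}$, so we may take $R=1$.

Write $x=(x',x^n)$. Let $r>0$ be small. Let $\varphi$ be an even Schwartz function on $\R$ with $\varphi(0)=1$ and Fourier support in $[-r,r]$. Define
\[
 \Gamma(x,y)=\Big[1-\big(1-\varphi(x^n-y^n)\big)\big(1-\varphi(x^n+y^n)\big)\Big]\prod_{a<n}\varphi(x^a-y^a).
\]
This kernel is even in $x$ and in $y$, equals $1$ on the diagonal, and has all frequencies $O(r)$. For $x,y\in\R^n_+$ it decays rapidly in $|x-y|$. For $a<n$, put
\[
 U^a(x,y)=(y^a-x^a)\,\Gamma(x,y).
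\]
Then $U^a$ has the same parity, frequency, and decay properties. It vanishes on the diagonal, where $d_yU^a=dx^a$.

We treat each coefficient of $\omega$ separately. Every function below has the form \eqref{eqProd}, which will give (iii). By evenness, it suffices to estimate $L^2$ norms on $(\R^n_+)^{k+1}$.

\emph{Tangential terms.} For $f\,dx^{a_1}\wedge\cdots\wedge dx^{a_k}$ with all $a_l<n$, the coefficient $f$ is even. Take
\[
 f(x_0)\prod_{l=1}^kU^{a_l}(x_0,x_l).
\]
Its norm is $O(\|f\|)$. The frequency in $x_0$ lies in $[1/2-O(r),4+O(r)]$, and the other frequencies are $O(r)$. We assign it to $G_0$.

\emph{Normal terms.} Consider $f\,dx^A\wedge dx^n$, where $dx^A=dx^{a_1}\wedge\cdots\wedge dx^{a_{k-1}}$. Now $f$ is odd. Split $f=f_1+f_2$, where $f_1$ is the part with normal frequency at most $r$ in absolute value. For each part we use a function
\begin{equation}\label{eqNormal}
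 V(x_0,x_k)\prod_{l<k}U^{a_l}(x_0,x_l).
\end{equation}

For $f_1$, take
\[
 V(x,y)=\Gamma(x,y)\int_{x^n}^{y^n}f_1(x',t)\,dt .
\]
The primitive of an odd function is even, so $V$ is even in both variables. It vanishes on the diagonal, where $d_yV=f_1\,dx^n$. The $L^2(dx)$ norm of $\int_{x^n}^{x^n+h}f_1(x',t)\,dt$ is at most $|h|\,\|f_1\|$. The decay of $\Gamma$ then gives $\|V\|\lesssim\|f_1\|$. The tangential frequencies of $f_1$ have size between $(1/4-r^2)^{1/2}$ and $4$, and they are carried by $x$. All other frequencies of $V$ are $O(r)$. We assign \eqref{eqNormal} to $G_0$.

For $f_2$, let $u=\partial_n^{-1}f_2$, defined by Fourier division. It is even, has the same Fourier support as $f_2$, and satisfies $\|u\|\le r^{-1}\|f_2\|$. The difference $f_2\,dx^A\wedge dx^n-dx^A\wedge du$ is a sum of tangential terms of norm $O(\|f_2\|)$, which have already been treated. To represent $dx^A\wedge du$, take
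\[
 V(x,y)=\Gamma(x,y)\big(u(y)-u(x)\big).
\]
In \eqref{eqNormal}, we assign the part containing $u(x_k)$ to $G_k$, and the part containing $u(x_0)$ to $G_0$. Each has norm $O(\|u\|)$. In each, the variable of $u$ has frequency in $[1/2-O(r),4+O(r)]$, and the other frequencies are $O(r)$.

Fixing $r$ sufficiently small in terms of $\theta$, $k$, and $n$ gives (ii). The norm bounds above give (i). \qed

\end{document}
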